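\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\cF{\mathcal{F}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}_\infty}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}

\title{Martin representation and Relative Fatou Theorem for stable processes with drift on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Martin representation and the Relative Fatou Theorem for $L=\Delta^{\alpha/2}+b\cdot\nabla$ on every Greenian open set, when $1<\alpha<2$ and $b$ is in the Kato class, and when $1\le\alpha<2$ and $b$ is locally bounded. For $\alpha<1$ the Relative Fatou Theorem fails even for a constant drift. We also show that the Green functions of $L$ and $\Delta^{\alpha/2}$ need not be comparable on a Lipschitz domain, which disproves a conjecture of Chen, Kim and Song.
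\end{abstract}

\section{Introduction and Preliminaries}

Two theorems describe non-negative harmonic functions of the fractional Laplacian near the boundary. The Martin representation attaches a boundary measure to each of them. The Relative Fatou Theorem recovers the density of one such measure with respect to another as the limit of a quotient. Graczyk, Jakubowski and Luks \cite{GJL} extended both theorems to
$$
L=\Delta^{\alpha/2}+b\cdot\nabla
$$
on bounded $C^{1,1}$ open sets $D\subset\RR^d$, $d\ge2$, for $1<\alpha<2$ and $b$ in the Kato class $\mathcal K_d^{\alpha-1}$, that is,
$$
\lim_{\eps\to0}\sup_{x\in\RR^d}\int_{|x-y|<\eps}|b(y)|\,|x-y|^{\alpha-1-d}dy=0.
$$
The aims of the present paper are to:\\

(i) prove the Martin representation without any regularity or boundedness of $D$, for the same drifts and also in the critical case $\alpha=1$ (Theorem \ref{th:repr});

(ii) prove the Relative Fatou Theorem in the same generality, in a form that keeps its content where no non-tangential approach exists (Theorem \ref{th:Fatou});

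(iii) show that the range $\alpha\ge1$ in (ii) is optimal (Theorem \ref{th:super}), and that the Green function estimate behind \cite{GJL} is false for Lipschitz domains (Theorem \ref{th:noncomp}).\\

For $b=0$ the Martin representation was obtained in \cite{B,CS} for Lipschitz sets, in \cite{SW} for $\kappa$-fat sets, and by Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} for all open sets. Juszczyszyn and Kwa\'snicki \cite{JK} and Kim, Song and Vondra\v cek \cite{KSV1,KSV2} treated more general jump processes on arbitrary open sets. They assume that there is a dual Feller process, to which they apply the boundary Harnack principle of \cite{BKuK}. This is suitable for special drifts, such as constant ones. For a general $b$, however, the adjoint of $L$ contains the distribution $\operatorname{div}b$.

The Relative Fatou Theorem for $b=0$ is proved in \cite{BD,MR,Kim} for bounded $C^{1,1}$, Lipschitz and $\kappa$-fat sets respectively; see \cite{KL} for subordinate Brownian motions. As far as we know, Theorem \ref{th:Fatou} is new beyond $\kappa$-fat sets even for $b=0$.

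The potential theory of $L$ with a Kato drift was developed in \cite{BJ0,BJ,CKS}. More recently Cao and Chen \cite{CC} proved, without duality, a uniform boundary Harnack principle that applies to $L$. They name the identification of Martin boundaries as a possible application.\\

Throughout, $0<\alpha<2$, $Z$ is the isotropic $\alpha$-stable process in $\RR^d$, and $\nu(y)=\mathcal A|y|^{-d-\alpha}$ is its L\'evy density. Sets and functions are Borel. We work with a Hunt process $X$ on $\RR^d$ with infinite lifetime, and put $\tau_U=\inf\{t\ge0:X_t\notin U\}$. Our positive results use only two properties of $X$.

\begin{itemize}
\item[(H1)] For every stopping time $T$ and every $F\ge0$ vanishing on the diagonal,
$$
\EE^x\sum_{0<t\le T}F(X_{t-},X_t)=\EE^x\int_0^T\!\!\int F(X_t,y)\nu(y-X_t)\,dy\,dt .
$$
\item[(H2)] For every $R$ there is $\eta=\eta(R)>0$ such that $\PP^x(\tau_{B(x,r)}>\eta r^\alpha)\ge\eta$ whenever $|x|\le R$ and $0<r\le R$.
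\end{itemize}
They hold for the process generated by $L$ in the following cases.

(A) \emph{$d\ge2$, $1<\alpha<2$ and $b\in\mathcal K_d^{\alpha-1}$.} Here $X$ is the Feller process with the transition density constructed in \cite{BJ0}. Property (H1) is \cite[Theorem 2.6]{CKS}. By \cite[Proposition 3.5]{CKS}, the transition density of $X$ killed outside $B(x,r)$ satisfies $p_{B(x,r)}(r^\alpha,x,y)\ge c(R)r^{-d}$ for $|y-x|<r/2$ and $r\le R$. This gives (H2).

(B) \emph{$1\le\alpha<2$, $b$ is locally bounded, and $X$ is any Hunt process solving $X_t=X_0+Z_t+\int_0^tb(X_s)ds$, $t\ge0$, with $Z$ stable in the filtration of $X$.} Such a process exists, for example, for every Lipschitz $b$, so Ornstein--Uhlenbeck processes are included. Property (H1) is the compensation formula for $Z$. If $\eta$ is small, then $\tau_{B(x,r)}\le\eta r^\alpha$ forces $\sup_{t\le\eta r^\alpha}|Z_t|\ge r/2$, and (H2) follows by scaling. If $\alpha=1$ and $b$ is bounded, $\eta$ does not depend on $R$.\\

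For an open set $U$ and $f\ge0$ we write
$$
H_Uf(x)=\EE^x[f(X_{\tau_U});\tau_U<\infty],\qquad G_Uf(x)=\EE^x\int_0^{\tau_U}f(X_t)dt,
$$
and $P_U(x,y)=G_U[\nu(\cdot-y)](x)$. By the strong Markov property,
\begin{equation}\label{eq:SM}
H_U=H_VH_U,\qquad G_U=G_V+H_VG_U,\qquad V\subset U.
\end{equation}
By quasi-left continuity, $\tau_{U_n}\uparrow\tau_U$ a.s.\ if $U_n\uparrow U$. From (H1) we get the Ikeda--Watanabe formula
\begin{equation}\label{eq:IW}
H_Uf(x)\ge\int_{U^c}P_U(x,y)f(y)dy,\quad x\in U,\qquad\text{with equality if $f=0$ on $\partial U$.}
\end{equation}
We call $U$ \emph{Greenian} if $G_U\one_B<\infty$ for every ball $B$. Taking $f=1$ in (\ref{eq:IW}), we see that $U$ is Greenian whenever $U^c$ has positive measure, in particular when $U$ is bounded.

A function $u:\RR^d\to[0,\infty)$ is \emph{$L$-harmonic} in $U$ if $u=H_Vu$ for all open $V\Subset U$, and \emph{superharmonic} if $u\ge H_Vu$ for all such $V$. It is \emph{singular} if $u=0$ on $U^c$. Note that non-negativity is part of these definitions.

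The proofs in \cite{GJL} start from the comparability of the Green functions of $L$ and $\Delta^{\alpha/2}$, proved for $C^{1,1}$ sets in \cite{BJ,CKS}. Since this is not available to us, we argue with $X$ alone.

In Section \ref{sec:prep} we prove a boundary Harnack principle inside and outside balls, and an oscillation estimate for functions with a concentrated pole. Section \ref{sec:Martin} contains the Martin theory and the counterexample to comparability. The Relative Fatou Theorem and its failure for $\alpha<1$ are the subject of Section \ref{sec:Fatou}. We make no claim about the Martin representation of $L$ for $\alpha<1$.

\section{Preparatory results}\label{sec:prep}

In this section centres and radii of balls are bounded by a fixed $R$. Constants $c,C>0$, including those implicit in $\approx$, depend only on $d$, $\alpha$, $R$ and the function $\eta$. They do not depend on $R$ if $\eta$ is constant, and \emph{they never depend on the open set $U$}. By (H2) and (\ref{eq:IW}),
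\begin{equation}\label{eq:exit}
\EE^x\tau_{B(x,r)}\approx r^\alpha .
\end{equation}
We will use the weights and averages
$$
\phi_{z,r}(y)=\frac{r^\alpha}{(r+|y-z|)^{d+\alpha}},\qquad \Lambda_{z,r}f=\int f\phi_{z,r}\,dy .
$$
The integral of $\phi_{z,r}$ depends only on $d$ and $\alpha$. We have $\phi_{z',r'}\approx\phi_{z,r}$ if $r'\approx r$ and $|z-z'|\le Cr$. Since $r|y-w|\le(r+|y-z|)(r+|w-z|)$,
\begin{equation}\label{eq:nu}
\nu(y-w)\ge\mathcal A\,r^{d-\alpha}\phi_{z,r}(y)\phi_{z,r}(w).
\end{equation}
The reverse inequality holds, up to a constant, if $|y-w|\ge r/4$ and one of the points $y,w$ lies in $\overline B(z,2r)$.

For open sets $U,O$ let $\cF(U,O)$ be the class of functions $f:\RR^d\to[0,\infty)$ such that
$$
f=H_{U\cap O}f,\qquad f=0\ \text{ on }O\setminus U .
$$
By (\ref{eq:SM}) this class grows when $O$ shrinks. A finite potential $G_UF$ is superharmonic in $U$, and it belongs to $\cF(U,O)$ if $F=0$ on $O$.

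\subsection{Two estimates in a ball}

\begin{lem}\label{lem:escape}
For every stopping time $T$ we have $\PP^x(\tau_{B(x,r)}\le T)\le Cr^{-\alpha}\EE^xT$.
\end{lem}

\begin{proof}
Put $a(\rho)=\PP^x(\tau_{B(x,\rho)}\le T)$, and let $\rho,\ell>0$, $\rho+2\ell\le r$. If $\tau_{B(x,\rho+2\ell)}\le T$, then at least one of three events occurs:
\begin{itemize}
\item $T>\eta\ell^\alpha$;
\item $X$ makes a jump longer than $\ell$ during $(0,T]$;
\item $\tau:=\tau_{B(x,\rho)}\le T$, and $X$ leaves $B(X_\tau,\ell)$ within time $\eta\ell^\alpha$ after $\tau$.
\end{itemize}
By Markov's inequality, (H1), and (H2) applied at time $\tau$,
$$
a(\rho+2\ell)\le C\ell^{-\alpha}\EE^xT+(1-\eta)a(\rho).
$$
We iterate this with $\ell_k=r/(8k^2)$, noting that $2\sum\ell_k<r$. The result is $a(r)\le Cr^{-\alpha}\EE^xT\sum_{k\ge1}(1-\eta)^{k-1}k^{2\alpha}$.
\end{proof}

The next argument is in the spirit of Bass and Levin \cite{BL}.

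\begin{lem}\label{lem:sup}
If $f\in\cF(U,B(x,r))$, then $f(x)\le C\Lambda_{x,r}f$.
\end{lem}

\begin{proof}
The functions $H_{U\cap B(x,r)}(f\wedge n)$ are in the same class and increase to $f$, so we may assume that $f$ is bounded. Let $m(\rho)=\sup_{|y-x|\le\rho}f(y)$. Suppose that $|y-x|\le\rho\le r-2\ell$, and put $B=B(y,\ell)$. As $f=0$ on $B\setminus U$, we have $f(y)=H_{U\cap B}f(y)\le H_Bf(y)$.

By (\ref{eq:IW}) and (\ref{eq:exit}), on $\{w:|w-y|>2\ell\}$ the $\PP^y$-law of $X_{\tau_B}$ has a density comparable to $\phi_{y,\ell}$. In particular it gives mass at least $c$ to this set. Since $\phi_{y,\ell}\le C(r/\ell)^d\phi_{x,r}$,
$$
m(\rho)\le(1-c)\,m(\rho+2\ell)+C(r/\ell)^d\Lambda_{x,r}f .
$$
Iterating from $\rho=0$ with $\ell_k=r/(8k^2)$ gives the lemma.
\end{proof}

\subsection{Boundary Harnack principle inside and outside a ball}

Given $z$ and $r$, let $(O,O')$ be either of the pairs
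\begin{equation}\label{eq:pairs}
\big(B(z,2r),\,B(z,r)\big),\qquad\big(\overline B(z,r)^c,\,\overline B(z,2r)^c\big).
\end{equation}
For the first pair, the next result is essentially the uniform boundary Harnack principle of \cite{BKK,CC}. Estimates outside a ball were used in \cite{KSV0,KSV1} to study the point at infinity. We give one proof for both pairs.

\begin{prop}\label{pr:fact}
Let $W=U\cap O\ne\emptyset$, $\phi=\phi_{z,r}$, $\Lambda=\Lambda_{z,r}$ and $h=r^{d-\alpha}G_W\phi$. Then $h\le C$, and:

(i) if $v$ is superharmonic in $W$, then $\Lambda v<\infty$ and $v\ge c\,h\,\Lambda v$;

(ii) if $f\in\cF(U,O)$, then $f\le C\,h\,\Lambda f$ on $O'$.
\end{prop}

\begin{proof}
By (\ref{eq:IW}) and (\ref{eq:nu}), $1\ge\mathcal Ah\int_{O^c}\phi$. Thus $h\le C$.

(i) For open $V\Subset W$ put $h_V=r^{d-\alpha}G_V\phi\le h$. Let $0<t<\Lambda v$ and $\lambda=t/(2\int\phi)$. Then $\int_{\{v>\lambda\}}v\phi>t/2$, so there is a compact set $A\subset\{v>\lambda\}$ with $\int_Av\phi\ge t/2$. Put $V'=V\setminus A$. From $v\ge H_{V'}v$, (\ref{eq:IW}) and (\ref{eq:nu}) we get
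$$
v\ge\mathcal A\,t\,h_{V'}/2\qquad\text{and}\qquad v\ge\lambda H_{V'}\one_A .
$$
Since $h_V$ vanishes off $V$, (\ref{eq:SM}) gives $h_V\le h_{V'}+CH_{V'}\one_A$. Hence $t\,h_V\le Cv$. Now let $V\uparrow W$ and $t\uparrow\Lambda v$. As $h>0$ on $W$, it follows that $\Lambda v$ is finite.

(ii) Let $O_t=\{y:\dist(y,O^c)>tr\}$, so that $O_1=O'$, and let $V_t=U\cap O_t$. Fix $x\in V_1$. By (\ref{eq:IW}) and the reverse of (\ref{eq:nu}),
\begin{equation}\label{eq:long}
H_{V_{1/2}}(f\one_{O_{1/4}^c})(x)\le Ch(x)\Lambda f,\qquad H_{V_1}\one_{O_{3/4}^c}(x)\le Ch(x).
\end{equation}
On $O_{1/4}\setminus O_{1/2}$ we have $f\le C\Lambda f$, by Lemma \ref{lem:sup} with radius $r/4$. Since $f=H_{V_{1/2}}f$ and $f=0$ on $O_{1/2}\setminus U$, it remains to show that $p=H_{V_{1/2}}\one_{O_{1/2}^c}$ satisfies $p(x)\le Ch(x)$.

The function $p$ vanishes on $O_{1/2}\setminus U$. If $y\in V_{3/4}\setminus O_1$, then $B=B(y,r/4)\subset O_{1/2}$ and $\phi\ge cr^{-d}$ on $B$. By Lemma \ref{lem:escape},
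$$
p(y)\le\PP^y(\tau_B\le\tau_{U\cap B})\le Cr^{-\alpha}\EE^y\tau_{U\cap B}\le Ch(y).
$$
Therefore $p(x)=H_{V_1}p(x)\le H_{V_1}\one_{O_{3/4}^c}(x)+CH_{V_1}h(x)\le Ch(x)$, by (\ref{eq:long}) and (\ref{eq:SM}).
\end{proof}

\begin{cor}\label{cor:BHP}
Let $f\in\cF(U,O)$ and let $v$ be superharmonic in $U\cap O\neq\emptyset$.

(a) On $O'$ we have $f\,\Lambda_{z,r}v\le Cv\,\Lambda_{z,r}f$.

(b) If $O=B(z,2r)$ and $0<t\le r$, then $\Lambda_{z,t}f\,\Lambda_{z,r}v\le C\Lambda_{z,t}v\,\Lambda_{z,r}f$.

(c) If $u$ is superharmonic in $B(z,2r)$, then $u\ge c\Lambda_{z,r}u$ on $B(z,r)$. If $u$ is $L$-harmonic in $B(z,3r)$, then $u\approx\Lambda_{z,r}u$ on $B(z,r)$, and $u$ is continuous at $z$.
\end{cor}

\begin{proof}
Part (a) is immediate. For (b), integrate (a) against $\phi_{z,t}$ over $B(z,r)$. For the rest of $\Lambda_{z,t}f$ use that $\phi_{z,t}\le C(t/r)^\alpha\phi_{z,r}$ off $B(z,r)$, while $\phi_{z,t}\ge(t/r)^\alpha\phi_{z,r}$ everywhere.

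The estimates in (c) are the case $U=\RR^d$ of Proposition \ref{pr:fact}, since then $h\approx1$ on $B(z,r)$. By the same proposition, $H_{B(z,2r)}(u\wedge n)\to u$ uniformly on $B(z,r)$. So in proving continuity we may assume that $u\le1$.

Let $o(t)$ be the oscillation of $u$ on $B(z,t)$. The exit laws from $B(z,2t)$ for any two starting points in $B(z,t)$ are comparable, by Proposition \ref{pr:fact}. They give mass at most $CN^{-\alpha}$ to $B(z,Nt)^c$ for $N\ge4$. Hence $o(t)\le(1-c)o(Nt)+CN^{-\alpha}$. Letting $t\to0$ and then $N\to\infty$, we get $o(0+)=0$.
\end{proof}

\subsection{An oscillation estimate}

Let $\cC(U,z,r)=\cF(U,\overline B(z,r)^c)$. When $z$ is understood, we write $U^r=U\setminus\overline B(z,r)$. For $K>1$, the definition of the Poisson kernel gives
\begin{equation}\label{eq:flat}
P_{U^{Kr}}(x,y)\le\theta_KP_{U^{Kr}}(x,y'),\quad y,y'\in\overline B(z,r),\qquad\theta_K=\Big(\frac{K+1}{K-1}\Big)^{d+\alpha}.
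\end{equation}
For $x\in U^{Kr}$ these values are positive, and they are finite by (\ref{eq:IW}).

The next lemma replaces the dual process. Oscillation reduction of this type goes back to \cite{BKK}; see also \cite{JK,KSV2}. Here it runs outwards from the pole, and the mass near the pole is treated as one more value of the function.

\begin{lem}\label{lem:osc}
For every $\eps>0$ there is $q=q(\eps,R)\in(0,1/2)$ such that, for every open $U$, all $\rho\le R$, $|z|\le R$ and all $f,g\in\cC(U,z,q\rho)$,
$$
f(x)g(x')\le(1+\eps)f(x')g(x),\qquad x,x'\in U^\rho .
$$
\end{lem}

\begin{proof}
We may assume that $U^\rho\ne\emptyset$. By Proposition \ref{pr:fact}(ii), we may also assume that neither $f$ nor $g$ vanishes a.e. Write $\cC_r=\cC(U,z,r)$ and $m_rf=\int_{B(z,r)}f$.

If $f_1\in\cC_r$, then $f_1\le C\Lambda_{z,r}f_1$ off $\overline B(z,2r)$. So for $N\ge2$,
$$
\Lambda_{z,r}f_1\le r^{-d}m_{Nr}f_1+CN^{-\alpha}\Lambda_{z,r}f_1 .
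$$
We fix $N$ with $CN^{-\alpha}\le1/2$, and obtain $m_{Nr}f_1\approx r^d\Lambda_{z,r}f_1$. Define
$$
I_r(f_1,f_2)=\{f_1(x)/f_2(x):x\in U^r\}\cup\{m_rf_1/m_rf_2\}.
$$
Let $f_1,f_2\in\cC_r$, where $f_2$ does not vanish a.e. By Proposition \ref{pr:fact}, all elements of $I_{Nr}(f_1,f_2)$ are comparable to $\Lambda_{z,r}f_1/\Lambda_{z,r}f_2$. Thus
\begin{equation}\label{eq:C0}
\sup I_{Nr}(f_1,f_2)\le C_0\inf I_{Nr}(f_1,f_2).
\end{equation}

Let $K>1$ and $k\ge1$ be chosen below. Put $q=N^{-1}(NK)^{-k}$ and $r_i=(NK)^{i-k}\rho$ for $0\le i\le k$. Let $a_i$ and $A_i$ be the infimum and the supremum of $I_{r_i}(f,g)$. Then $\xi_i:=A_i/a_i\le C_0$.

Fix $i<k$. Let $\bar f$ be obtained from $f$ by replacing its values on $\overline B(z,r_i)$ by their mean, and put $f^*=H_{U^{Kr_i}}\bar f\in\cC_{Kr_i}$. Define $\bar g$ and $g^*$ in the same way. Let $a^*$ and $A^*$ be the infimum and the supremum of $I_{r_{i+1}}(f^*,g^*)$.

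We have $a_i\bar g\le\bar f\le A_i\bar g$ everywhere, and so $a_ig^*\le f^*\le A_ig^*$. Applying (\ref{eq:C0}) to $f^*-a_ig^*$ and $g^*$ gives $A^*-a_i\le C_0(a^*-a_i)$. With $\gamma=1-1/C_0$ this yields
$$
A^*-a^*\le\gamma(A_i-a_i),\qquad\text{hence}\qquad A^*/a^*\le1+\gamma(\xi_i-1).
$$
By (\ref{eq:IW}) and (\ref{eq:flat}), $\theta_K^{-1}f\le f^*\le\theta_Kf$ off $\overline B(z,r_i)$. Moreover $m_{r_i}f^*=m_{r_i}f$. The same holds for $g$. Therefore $\xi_{i+1}\le\theta_K^4A^*/a^*$, and
$$
\xi_{i+1}-1\le\gamma(\xi_i-1)+C_0(\theta_K^4-1).
$$
It follows that $\xi_k-1\le C_0\gamma^k+C_0^2(\theta_K^4-1)$. This is at most $\eps$ when $k$ and $K$ are large.
\end{proof}

\section{Martin kernel and Martin representation}\label{sec:Martin}

\begin{center}\em From now on $D$ is an arbitrary non-empty Greenian open set.\end{center}
We write $\delta(x)=\dist(x,D^c)$, fix $x_0\in D$, and put
$$
\rho_0=\frac{1\wedge\delta(x_0)}{20},\qquad g_0=G_D\one_{B(x_0,\rho_0)},\qquad D_n=\{x:\delta(x)>1/n,\ |x|<n\}.
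$$
Let $\omega_n$ be the $\PP^{x_0}$-law of $X_{\tau_{D_n}}$. Constants may now depend on $D$ and $x_0$. By (\ref{eq:SM}),
\begin{equation}\label{eq:pot}
H_{D_n}G_DF(x)\to0\qquad\text{whenever $F\ge0$ and }G_DF(x)<\infty .
\end{equation}
If $f$ is superharmonic in $B(x_0,2\rho_0)$, Corollary \ref{cor:BHP}(c) gives
\begin{equation}\label{eq:L1}
\Lambda_{x_0,\rho_0}f\le Cf(x_0).
\end{equation}
In particular $G_D\one_B(x_0)>0$ for every open ball $B$ meeting $D$. Suppose in addition that $f\in\cF(U,O)$, with $U\subset D$, $(O,O')$ as in (\ref{eq:pairs}) and $|z|\le R$. Then (\ref{eq:L1}) and Corollary \ref{cor:BHP}(a) with $v=g_0$ give
\begin{equation}\label{eq:dom}
f\le C_{r,R}\,f(x_0)\,g_0\quad\text{on }O'.
\end{equation}

\subsection{Existence of the $L$-Martin kernel}

We construct the Martin kernel as a kernel function, in the spirit of Hunt and Wheeden \cite{HW}.

\begin{thm}\label{th:kernel}
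There is a continuous function $M:D\times D^c\to(0,\infty)$ such that $f_n(x)/f_n(x_0)\to M(x,z)$ whenever $f_n\in\cC(D,z,r_n)$, $f_n(x_0)>0$ and $r_n\to0$. In particular,
$$
M(x,z)=\lim_{r\to0}\frac{G_D\one_{B(z,r)}(x)}{G_D\one_{B(z,r)}(x_0)},\qquad x\in D,\ z\in\partial D .
$$
\end{thm}

\begin{proof}
Such sequences exist for every $z\in D^c$: take $H_{D^r}\one_{B(z,r^2)}$ with $r\to0$. By Lemma \ref{lem:osc} the limit exists, is positive and finite, and does not depend on the sequence.

Let $\rho<1\wedge\delta(x_0)$ and $z'\in D^c\cap B(z,q\rho)$. Then $\cC(D,z',r)\subset\cC(D,z,q\rho)$ for small $r$. So Lemma \ref{lem:osc} also gives
\begin{equation}\label{eq:approx}
(1+\eps)^{-1}M(x,z')\le\frac{f(x)}{f(x_0)}\le(1+\eps)M(x,z'),\qquad x\in D\setminus\overline B(z,\rho),
\end{equation}
for every $f\in\cC(D,z,q\rho)$ with $f(x_0)>0$. Such an $f$ is continuous at these points $x$ by Corollary \ref{cor:BHP}(c). Hence $M$ is jointly continuous.
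\end{proof}

Suppose that $G_D$ has a positive density which is continuous off the diagonal, as in \cite{GJL}. Applying (\ref{eq:approx}) to $G_D\one_{B(y,t)}$ and letting $t\to0$, we get the usual formula $M(x,z)=\lim_{y\to z}G_D(x,y)/G_D(x_0,y)$.

\subsection{Properties of the $L$-Martin kernel}

Let $M_z$ be the function $M(\cdot,z)$ extended by zero to $D^c$, and let $M\sigma=\int M_z\,\sigma(dz)$. We say that $(f_n)$ \emph{approximates} $M_z$ if $f_n\in\cC(D,z,r_n)$, $r_n\to0$ and $f_n(x_0)=1$. Then $f_n\to M_z$ on $\RR^d\setminus\{z\}$, so $M_z$ is superharmonic in $D$ by Fatou's lemma.

Following \cite{BKK}, we call $z\in D^c$ \emph{accessible} if $P_D(x_0,z)=\infty$, and denote the set of such points by $\partial_MD$. By the finiteness noted after (\ref{eq:flat}), $\partial_MD\subset\partial D$.

\begin{lem}\label{lem:kernel}
Let $z\in D^c$.

(i) $M_z(x)\le C_{a,R}\,g_0(x)$ if $|x-z|\ge a>0$ and $|x|\wedge|z|\le R$.

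(ii) If $z\notin\partial_MD$, then $M_z=P_D(\cdot,z)/P_D(x_0,z)$ and $H_{D_n}M_z(x_0)\to0$.

(iii) If $z\in\partial_MD$, then $M_z\in\cC(D,z,r)$ for all $r>0$, so $M_z$ is singular $L$-harmonic in $D$. The measures $M_z\,\omega_n$ converge weakly to the unit mass at $z$.
\end{lem}

\begin{proof}
Let $(f_n)$ approximate $M_z$.

(i) Apply (\ref{eq:dom}) to $f_n$ with $r=a/3$. If $|x|\le R$, use the first pair in (\ref{eq:pairs}) centred at $x$. If $|z|\le R$, use the second pair centred at $z$.

(ii) By (\ref{eq:IW}) and (\ref{eq:flat}), $H_{D^r}\one_{B(z,r^2)}(x)=(1+O(r))|B(z,r^2)|P_{D^r}(x,z)$. As $r\to0$ we have $P_{D^r}(x,z)\uparrow P_D(x,z)$, which gives the formula. The limit follows from (\ref{eq:pot}).

(iii) Let $0<2t<r\le\rho_0$. For large $n$, (\ref{eq:IW}) gives
$$
1=f_n(x_0)\ge2^{-d-\alpha}P_{D^t}(x_0,z)\int_{B(z,t)}f_n .
$$
Since $P_{D^t}(x_0,z)\uparrow\infty$, we get $\lim_{t\to0}\limsup_n\int_{B(z,t)}f_n=0$. Off $B(z,t)$ the functions $f_n$ are uniformly bounded for large $n$, by Proposition \ref{pr:fact} and (\ref{eq:L1}). For $x\in D^r$ the $\PP^x$-law of $X_{\tau_{D^r}}$ has a bounded density on $B(z,r/2)$. So we may pass to the limit in $f_n(x)=H_{D^r}f_n(x)$, and $M_z\in\cC(D,z,r)$.

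In particular $M_z\,\omega_n$ is a probability measure. By (i), its mass outside $B(z,a)$ is at most $CH_{D_n}g_0(x_0)$, which tends to $0$ by (\ref{eq:pot}).
\end{proof}

For $Q\in\partial D$ and $\beta\ge1$ let
$$
\Gamma_\beta(Q)=\{x\in D:|x-Q|\le\beta\delta(x)\}.
$$

\begin{remark}\label{rem:fat}
If $Q$ is a limit point of some $\Gamma_\beta(Q)$, then $Q$ is accessible. Thus $\partial_MD=\partial D$ for Lipschitz and $\kappa$-fat sets. Indeed, choose $x_k\to Q$ in $\Gamma_\beta(Q)$ so that the balls $B_k=B(x_k,\delta(x_k)/2)$ are disjoint. By (\ref{eq:exit}), $v_k=G_D[\one_{B_k}\nu(\cdot-Q)]$ is at least $c\,\delta(x_k)^{-d}$ on $B(x_k,\delta(x_k)/4)$. By (\ref{eq:L1}), $v_k(x_0)\ge c$. Hence $P_D(x_0,Q)\ge\sum v_k(x_0)=\infty$.
\end{remark}

\subsection{$L$-Martin representation}

An unbounded set may carry harmonic functions that come from infinity. Let $\cH$ be the class of functions $w$ that belong to $\cF(D,B)$ for every ball $B$. They are singular $L$-harmonic in $D$. Clearly $\cH=\{0\}$ if $D$ is bounded.

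\begin{lem}\label{lem:infty}
A singular $L$-harmonic function $w$ belongs to $\cH$ if and only if $w\le C_Bg_0$ on every ball $B$. If $\eta$ is constant, for example if $\alpha=1$ and $b$ is bounded, then any two elements of $\cH$ are proportional.
\end{lem}

\begin{proof}
Necessity follows from (\ref{eq:dom}). For sufficiency let $V=D\cap B$ and $\tau_n=\tau_{D_n\cap B}$, so that $w(x)=\EE^xw(X_{\tau_n})$ for $x\in V$. The event $\{X_{\tau_n}\in B\}$ contributes at most $C_BH_{D_n}g_0(x)$, which tends to $0$. On the complementary events $\tau_n=\tau_V$. They increase to an event containing $\{X_{\tau_V}\in D\}$. Thus $w=H_Vw$.

Now let $\eta$ be constant and $w_1,w_2\in\cH$, $w_2\ne0$. Proposition \ref{pr:fact} with $r\to\infty$ gives $\sup_Dw_1/w_2\le C\inf_Dw_1/w_2$. Applying this to $w_1-aw_2$ and $w_2$, where $a=\inf_Dw_1/w_2$, we get $w_1=aw_2$.
\end{proof}

\begin{thm}\label{th:repr}
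({\bf Martin representation}) Assume (H1) and (H2), for instance (A) or (B). Let $u\ge0$ be $L$-harmonic in a Greenian open set $D$. There is a unique pair consisting of a finite measure $\sigma_u$ on $\partial_MD$ and a function $u_\infty\in\cH$ such that
\begin{equation}\label{eq:repr}
u(x)=\int_{D^c}P_D(x,y)u(y)dy+\int_{\partial_MD}M(x,z)\sigma_u(dz)+u_\infty(x),\qquad x\in D.
\end{equation}
The measure $\sigma_u$ is the vague limit of $\one_Du\,\omega_n$. Conversely, $M\sigma$ is singular $L$-harmonic for every finite measure $\sigma$ on $\partial_MD$.

In particular, for every bounded open set $D$, the map $\sigma\mapsto M\sigma$ is a bijection from finite measures on $\partial_MD$ onto singular $L$-harmonic functions in $D$.
\end{thm}

\begin{proof}
The converse follows from Lemma \ref{lem:kernel}(i),(iii) and Tonelli's theorem.

\emph{Uniqueness.} Let $F(w)=\int_{D^c}u(y)\nu(y-w)dy$, so that the first term in (\ref{eq:repr}) is $G_DF$. Suppose that (\ref{eq:repr}) holds. By (\ref{eq:pot}) and Lemma \ref{lem:infty}, $(G_DF+u_\infty)\,\omega_n\to0$ vaguely. By Lemma \ref{lem:kernel}(iii), $(M\sigma_u)\,\omega_n\to\sigma_u$. So $\one_Du\,\omega_n\to\sigma_u$, which determines $\sigma_u$ and then $u_\infty$.

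\emph{Existence.} As in \cite{B}, we exhaust $D$. For $V\Subset D$, (\ref{eq:IW}) gives $H_V(\one_Du)=u-G_VF$ on $V$. Hence $G_DF\le u$ and
$$
H_{D_n}(\one_Du)\to u_0:=\one_Du-G_DF .
$$
By (\ref{eq:SM}), $u_0$ is singular $L$-harmonic. The measures $\one_Du\,\omega_n$ have mass at most $u(x_0)$. We pass to a subsequence converging vaguely to a finite measure $\sigma$, which is carried by $\partial D$. We claim that for non-negative $\psi\in C_c(\RR^d)$,
\begin{equation}\label{eq:claim}
H_{D_n}(\psi\one_Du)(x)\to\int M(x,z)\psi(z)\sigma(dz),\qquad x\in D.
\end{equation}

Fix $x$, $\eps$ and $\rho<1\wedge\delta(x)\wedge\delta(x_0)$. Take $q$ from Lemma \ref{lem:osc}, with $R\ge1$ so large that $\psi$ is supported in $B(0,R)$. By a partition of unity, $\psi$ is a finite sum of non-negative continuous functions $\psi_i$. Here $\psi_0$ is supported off $\partial D$, and each other $\psi_i$ is supported in a ball $B_i=B(z_i,q\rho)$ with $z_i\in\partial D\cap B(0,R)$. For large $n$, $\psi_0$ contributes nothing to (\ref{eq:claim}).

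For $i\ge1$ the functions $u_{n,i}=H_{D_n}(\psi_i\one_Du)$ and $G_{D_n}\one_{B_i}$ both belong to $\cC(D_n,z_i,q\rho)$. As $q$ does not depend on the open set, for large $n$ the number $u_{n,i}(x)$ differs by a factor of at most $1+\eps$ from
$$
u_{n,i}(x_0)\,\frac{G_{D_n}\one_{B_i}(x)}{G_{D_n}\one_{B_i}(x_0)}\ \longrightarrow\ \frac{G_D\one_{B_i}(x)}{G_D\one_{B_i}(x_0)}\int\psi_i\,d\sigma .
$$
By (\ref{eq:approx}), this limit differs by a factor of at most $1+\eps$ from $\int M(x,z)\psi_i(z)\sigma(dz)$. Summing over $i$ and letting $\eps\to0$ proves (\ref{eq:claim}).

Choose $\chi_k\in C_c(\RR^d)$ with $\one_{B(0,k)}\le\chi_k\uparrow1$, and put $u_\infty=u_0-M\sigma$. By (\ref{eq:claim}),
$$
u_\infty=\lim_k\lim_nH_{D_n}\big((1-\chi_k)\one_Du\big).
$$
So $u_\infty$ is non-negative, and it is superharmonic in $D$ by Fatou's lemma. The functions under the limit belong to $\cF(D_n,B(0,k))$ and are at most $u(x_0)$ at $x_0$. By (\ref{eq:dom}), $u_\infty\le C_Bg_0$ on every ball $B$.

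The superharmonic functions $M\sigma$ and $u_\infty$ have the $L$-harmonic sum $u_0$, so both are $L$-harmonic. Thus $u_\infty\in\cH$ by Lemma \ref{lem:infty}. Finally, by Lemma \ref{lem:kernel}(ii),(iii),
$$
\sigma(\partial D)=M\sigma(x_0)=\int H_{D_n}M_z(x_0)\,\sigma(dz)\to\sigma(\partial_MD).
$$
So $\sigma$ is carried by $\partial_MD$.
\end{proof}

\begin{remark}
For $\alpha>1$ the term $u_\infty$ cannot be reduced to a single point at infinity, even if $b$ is smooth and bounded. Take $D=\overline B(0,1)^c$, $b(x)=(\tanh x_1)e_1$ and $w_\pm(x)=\PP^x(\tau_D=\infty,\ X_t\cdot e_1\to\pm\infty)$. Then $w_\pm\in\cH$ and $w_++w_-\le1$. Since $\sup_t(|Z_t|-t/2)<\infty$ a.s., we have $w_\pm(x)\to1$ as $x_1\to\pm\infty$. So $w_+$ and $w_-$ are not proportional.
\end{remark}

\subsection{Failure of comparability in a Lipschitz domain}

Let $G^0_D$ be the Green operator of $\Delta^{\alpha/2}$. In case (A), Bogdan and Jakubowski \cite{BJ} suggested that the estimate $G_D\approx G_D^0$ might extend to Lipschitz sets. Chen, Kim and Song \cite[Conjecture 1.5]{CKS} conjectured it for all bounded $\kappa$-fat sets. This is not so.

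\begin{thm}\label{th:noncomp}
Let $d\ge3$ and $1<\alpha<2$. There are a bounded Lipschitz domain $D$ and $b\in\mathcal K_d^{\alpha-1}$ such that $G_D\ge c\,G^0_D$ holds for no $c>0$.
\end{thm}

\begin{proof}
In Steps 1 and 2 we apply Section \ref{sec:prep} to the process $Z$.

\emph{Step 1: the domain.} Write $x=(x',x_d)$. For $0<\theta\le1/8$ let $V_\theta=\{x:|x'|\le-\theta x_d\}$. Put $r_j=4^{-j}$, $w_j=r_j(e_1+e_d)$ and
$$
D=\{x\in B(0,1):x_d>0\}\setminus\bigcup_{j\ge1}(w_j+V_\theta).
$$
This is a Lipschitz domain. The balls $B(w_j,r_j/2)$ are disjoint, and in each of them $D^c$ coincides with $w_j+V_\theta$.

Fix a non-zero $\psi\in C_c^\infty(D)$, $\psi\ge0$, and let $g=G^0_D\psi$. Then $g$ is continuous on $\RR^d$, smooth and positive in $D$, and $\Delta^{\alpha/2}g=-\psi$ in $D$.

Let $s_\theta=G^0_{B(0,2)\setminus V_\theta}1$. By Proposition \ref{pr:fact}(i) and scaling,
$$
\Lambda_{w_j,\rho/t}\,g\ge c_0\,\Lambda_{0,1/t}s_\theta\;\Lambda_{w_j,\rho}\,g,\qquad\rho\le r_j/4,\quad t\ge1,
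$$
with $c_0=c_0(d,\alpha)$. Lines are polar for $Z$, because $d-1>\alpha$. So as $\theta\to0$, the number $\Lambda_{0,1/t}s_\theta$ increases to $\Lambda_{0,1/t}G^0_{B(0,2)}1\ge c_1(d,\alpha)$. We fix $t>1$ with $t^{-1/4}<c_0c_1$, and then $\theta$ with $c_0\Lambda_{0,1/t}s_\theta\ge t^{-1/4}$.

Put $\lambda_j=\Lambda_{0,2r_j}g$. Iterating the last display and using Corollary \ref{cor:BHP}(c), we get
\begin{equation}\label{eq:slow}
g\ge c\,(\ell/r_j)^{1/4}\lambda_j\quad\text{on }B(w_j+\ell e_d,\ell/4),\qquad0<\ell\le r_j/4 .
\end{equation}

\emph{Step 2: the size of the drift.} Let $a_j=j^{-1/(d-\alpha+3/4)}$, $\ell_j=a_jr_j$, and
$$
T_j=w_j+\{x:|x'|<\ell_j/4,\ -\ell_j/\theta<x_d<\ell_j\},\qquad p_j=a_j^{1/4}\ell_j^{1-\alpha}\one_{T_j\cap D}.
$$
Take $j_0$ so large that $T_j\subset B(w_j,r_j/4)$ and $\psi=0$ on $B(0,4r_j)$ for $j\ge j_0$. Let $p=\sum_{j\ge j_0}p_j$.

The integral $\int p_j(y)|x-y|^{\alpha-1-d}dy$ is always at most $Ca_j^{1/4}$. It is at most $Ca_j^{d-\alpha+5/4}$ unless $x\in B(w_j,r_j/2)$, which happens for at most one $j$. We have $a_j\to0$ and $\sum a_j^{d-\alpha+5/4}<\infty$, and each $p_j$ is bounded. Hence $p\in\mathcal K_d^{\alpha-1}$.

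The function $g$ vanishes on the bottom of the cylinder $T_j$, and (\ref{eq:slow}) applies on its top. Integrating $\partial_d(g^2)$ along vertical segments gives
$$
\int p_j\,g\,|\nabla g|\ge c\,a_j^{3/4}\ell_j^{d-\alpha}\lambda_j^2 .
$$
Now use Proposition \ref{pr:fact} with $U=D$ and $O=B(0,4r_j)$. Part (ii) gives $g\le C\lambda_jh$ on $B(0,2r_j)$. Part (i) and the symmetry of $G_D^0$ give
$$
G_D^0F\ge c\,h\int F\,G_D^0\phi\ge c\,r_j^{\alpha-d}\,h\int Fh
$$
for bounded $F\ge0$, and then for all $F\ge0$. Taking $F=p_j|\nabla g|$, we find that on $B(0,2r_j)$
$$
G^0_D(p_j|\nabla g|)\ge c\,a_j^{d-\alpha+3/4}g=c\,g/j .
$$
Summing over $j$, we see that $G_D^0(p|\nabla g|)/g$ is unbounded near the origin.

\emph{Step 3: the direction of the drift.} Let $b=-p\,\nabla g/|\nabla g|$ where $p|\nabla g|\ne0$, and $b=0$ elsewhere. Then $b\in\mathcal K_d^{\alpha-1}$ and $Lg\le-p|\nabla g|$ in $D$.

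For $V\Subset D$ we have Dynkin's formula $H_Vg-g=G_VLg$. To see this, take $\chi\in C_c^\infty(D)$, $0\le\chi\le1$, equal to $1$ near $\overline V$. The formula holds for $\chi g$ because $X$ solves the martingale problem for $(L,C_c^\infty)$ \cite[Theorem 2.5]{CKS}. It holds for $(1-\chi)g$ by (\ref{eq:IW}).

Letting $V\uparrow D$ we get $G_D(p|\nabla g|)\le g$. Together with Step 2 this proves the theorem.
\end{proof}

\section{Relative Fatou Theorem for $L$-harmonic functions}\label{sec:Fatou}

\subsection{Boundary limits}

We return to an arbitrary Greenian $D$. The regions $\Gamma_\beta(Q)$ need not reach $Q$, so we study the averages $\Lambda_{Q,r}$ together with non-tangential values. Fix $\beta\ge1$. For $Q\in\partial D$, $0<r\le\rho_0$ and $w\ge0$ put
$$
\|w\|_{Q,r}=\Lambda_{Q,r}w+\sup\{w(x):x\in\Gamma_\beta(Q),\ |x-Q|=r\},
$$
where $\sup\emptyset=0$. Constants may now depend on $\beta$ and on an upper bound for $|Q|$. By Corollary \ref{cor:BHP}(c),
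\begin{equation}\label{eq:Harnack}
w(x)\approx\Lambda_{Q,r}w
\end{equation}
if $x\in\Gamma_\beta(Q)$, $|x-Q|=r$ and $w$ is $L$-harmonic in $B(x,\delta(x)/2)$.

As in \cite{BD,MR}, we reduce the theorem to differentiation of measures. The following monotonicity property takes the place of explicit estimates of the Martin kernel.

\begin{lem}\label{lem:mono}
If $z\in\partial_MD$, $z'\in D^c$ and $|z-Q|\le|z'-Q|\le\rho_0$, then
$$
\|M_{z'}\|_{Q,r}\le C\Lambda_{Q,r}M_z,\qquad0<r\le\rho_0 .
$$
\end{lem}

\begin{proof}
Let $(f_n)$ approximate $M_{z'}$, and let $\rho=\max(r,|z'-Q|/4)$. For large $n$ both $f_n$ and $M_z$ belong to $\cC(D,Q,5\rho)$. They equal $1$ at $x_0$, and $|x_0-Q|>10\rho$. So Proposition \ref{pr:fact} gives $\Lambda_{Q,\rho}f_n\approx\Lambda_{Q,\rho}M_z$.

If $\rho>r$, then $f_n\in\cF(D,B(Q,2\rho))$ for large $n$, and Corollary \ref{cor:BHP}(b) applies. In either case $\Lambda_{Q,r}f_n\le C\Lambda_{Q,r}M_z$. By (\ref{eq:Harnack}), $\|f_n\|_{Q,r}\le C\Lambda_{Q,r}M_z$ for large $n$. Fatou's lemma finishes the proof.
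\end{proof}

\begin{lem}\label{lem:far}
Let $\sigma$ be a non-zero finite measure on $\partial_MD$. For $\sigma$-almost every $Q$,
$$
\lim_{r\to0}\frac{\Lambda_{Q,r}g_0}{\Lambda_{Q,r}M\sigma}=0 .
$$
\end{lem}

\begin{proof}
We have $g_0\in\cF(D,B(Q,2\rho_0))$. By Corollary \ref{cor:BHP}(b), the quotient tends to $0$ as soon as its infimum over $r\le\rho_0$ is $0$. It therefore suffices to show that $\sigma(E)=0$ for each of the compact sets
$$
E=\{Q\in\partial D:|Q|\le N,\ \Lambda_{Q,r}M\sigma\le N\Lambda_{Q,r}g_0\text{ for all }r\le\rho_0\}.
$$
Assume that $E\ne\emptyset$, and let $w=M(\sigma|_E)$. For $x\in D$ choose $Q\in E$ with $r:=|x-Q|=\dist(x,E)$. If $r>\rho_0$, then $w(x)\le Cg_0(x)$ by Lemma \ref{lem:kernel}(i). If $r\le\rho_0$, we note that $w\in\cF(D,B(x,r/2))$ by Lemma \ref{lem:kernel}(iii). Then Corollary \ref{cor:BHP}(a) gives
$$
w(x)\le Cg_0(x)\frac{\Lambda_{x,r/4}w}{\Lambda_{x,r/4}g_0}\le Cg_0(x)\frac{\Lambda_{Q,r}M\sigma}{\Lambda_{Q,r}g_0}\le CNg_0(x).
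$$
So $w\le C_Ng_0$ everywhere. As $w$ is $L$-harmonic, (\ref{eq:pot}) yields
$$
\sigma(E)=w(x_0)=H_{D_n}w(x_0)\le C_NH_{D_n}g_0(x_0)\to0 .
$$
\end{proof}

Let $u,v\ge0$ be $L$-harmonic in $D$, not necessarily singular. Let $\sigma_u$ and $\sigma_v$ be their measures from Theorem \ref{th:repr}, and write
$$
d\sigma_u=f\,d\sigma_v+d\sigma_{sing},\qquad\sigma_{sing}\perp\sigma_v .
$$

\begin{thm}\label{th:Fatou}
({\bf Relative Fatou Theorem}) Assume (H1) and (H2), for instance (A) or (B), and let $D$ be any Greenian open set. For $\sigma_v$-almost every $Q\in\partial D$,
\begin{equation}\label{eq:avg}
\lim_{r\to0}\frac{\int_D|u(y)-f(Q)v(y)|\,(r+|y-Q|)^{-d-\alpha}dy}{\int_Dv(y)\,(r+|y-Q|)^{-d-\alpha}dy}=0,
\end{equation}
and, for every $\beta$ such that $Q$ is a limit point of $\Gamma_\beta(Q)$,
\begin{equation}\label{eq:nt}
\lim_{\Gamma_\beta(Q)\ni x\to Q}\frac{u(x)}{v(x)}=f(Q).
\end{equation}
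\end{thm}

\begin{proof}
Write $\sigma=\sigma_v$ and assume that $\sigma\ne0$. The measure $\pi_u(dy)=\one_{D^c}(y)P_D(x_0,y)u(y)dy$ is finite. Hence it does not charge $\partial_MD$, and $\pi_u\perp\sigma$. By Lemma \ref{lem:kernel}(ii), the first term in (\ref{eq:repr}) equals $M\pi_u$. The same holds for $v$. So for a given $Q$,
\begin{equation}\label{eq:diff}
\one_D|u-f(Q)v|\le M\lambda+u_\infty+f(Q)v_\infty,
\end{equation}
where $\lambda=|f-f(Q)|\sigma+\sigma_{sing}+\pi_u+f(Q)\pi_v$. By the Lebesgue--Besicovitch differentiation theorem \cite[Chapter 2]{Mat}, for $\sigma$-almost every $Q$,
$$
\lambda(\overline B(Q,t))/\sigma(\overline B(Q,t))\to0\qquad\text{as }t\to0.
$$
Fix such a point $Q\in\partial_MD$ at which Lemma \ref{lem:far} also holds, and fix $\beta$. Given $\eps>0$, choose $a\le\rho_0$ so that the last quotient is at most $\eps$ for $t\le a$. Let $w_1=M(\lambda|_{\overline B(Q,a)})$, and let $w_2$ be the rest of the right-hand side of (\ref{eq:diff}).

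For $r\le\rho_0$ define the non-increasing function
$$
k_r(t)=\inf\{\Lambda_{Q,r}M_z:z\in\partial_MD,\ |z-Q|\le t\},\qquad t\ge0.
$$
The superlevel sets of $k_r(|\cdot-Q|)$ in $\overline B(Q,a)$ are open or closed balls centred at $Q$, possibly degenerate. Each of them has $\lambda$-measure at most $\eps$ times its $\sigma$-measure. By Lemma \ref{lem:mono},
$$
\|w_1\|_{Q,r}\le C\int_{\overline B(Q,a)}k_r(|z-Q|)\lambda(dz)\le C\eps\int k_r(|z-Q|)\sigma(dz)\le C\eps\Lambda_{Q,r}M\sigma,
$$
with $C$ independent of $\eps$, $a$ and $r$.

By Lemmas \ref{lem:kernel}(i) and \ref{lem:infty}, $w_2\le C_ag_0$ on $B(Q,a/2)$. Also $\Lambda_{x_0,\rho_0}w_2<\infty$ by (\ref{eq:L1}), and $\Lambda_{Q,r}g_0\ge cr^\alpha$. Using (\ref{eq:Harnack}) for $g_0$, we get for $r<a/2$
$$
\|w_2\|_{Q,r}\le C_a\big(\|g_0\|_{Q,r}+r^\alpha\big)\le C_a\Lambda_{Q,r}g_0 .
$$
By Lemma \ref{lem:far} this is $o(\Lambda_{Q,r}M\sigma)$. Since $\eps$ was arbitrary,
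$$
\big\|\one_D|u-f(Q)v|\big\|_{Q,r}=o(\Lambda_{Q,r}M\sigma),\qquad r\to0 .
$$
As $\one_Dv\ge M\sigma$, this proves (\ref{eq:avg}). By (\ref{eq:Harnack}) for $M\sigma$, it also proves (\ref{eq:nt}).
\end{proof}

For bounded $C^{1,1}$ sets and singular $u,v$ in case (A), Theorem \ref{th:repr}, Remark \ref{rem:fat} and (\ref{eq:nt}) give the Martin representation and the Relative Fatou Theorem of \cite{GJL}.

\subsection{The case $\alpha<1$}

Let $d\ge2$, $0<\alpha<1$ and $b=-e_d$, so that $X_t=X_0+Z_t-te_d$. This process satisfies (H1) but not (H2). Let $D$ be any bounded open set, for instance a smooth convex one, which coincides with $\{x_d>0\}$ in $B(0,2)$. Put $F=\{x:x_d=0,\ |x|<1\}$.

\begin{thm}\label{th:super}
There are singular $L$-harmonic functions $0\le u\le v\le1$ in $D$ such that $v\,\omega_n$ converges weakly to a non-zero measure carried by $F$, and $u/v$ has no non-tangential limit at any point of $F$.
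\end{thm}

\begin{proof}
Let $\omega^x$ be the $\PP^x$-law of $X_{\tau_D}$. We first show that for fixed $\eps\in(0,1)$,
\begin{equation}\label{eq:creep}
\omega^{Q+te_d}\big(F\cap B(Q,\eps t)\big)\to1\quad\text{as }t\to0,
\end{equation}
uniformly in $Q\in F$ with $|Q|<1-t$.

Since $t^{1/\alpha}=o(t)$, the probability that $\sup_{s\le2t}|Z_s|<\eps t$ tends to $1$. On this event $\tau_D$ equals the exit time $T$ from $\{x_d>0\}$, and $T\le2t$. Moreover, either $X_T\in F\cap B(Q,\eps t)$ or $X_T\cdot e_d<0$.

The variable $Y_s=Z_s\cdot e_d$ has a symmetric unimodal density, which is therefore at most $1/(2|y|)$ at $y$. Hence $\EE|a+Y_s|^{-\alpha}\le C|a|^{-\alpha}$ for $a\ne0$. By (H1),
$$
\PP^{Q+te_d}(T\le2t,\ X_T\cdot e_d<0)\le C\int_0^{2t}\EE|t-s+Y_s|^{-\alpha}ds\le Ct^{1-\alpha}.
$$
This proves (\ref{eq:creep}).

We now choose inductively $\eps_n\in(0,1)$, $t_n\in(0,4^{-n})$ and $\xi_n\in[0,t_n]^{d-1}$. Let $S_n$ be the set of points of $(\xi_n+t_n\mathbb Z^{d-1})\times\{0\}$ in $B(0,1-t_n)$, and put
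$$
A_n=S_n+t_ne_d,\qquad E_n=F\cap\bigcup_{Q\in S_n}B(Q,\eps_nt_n).
$$
We require that
$$
\omega^x(E_n)\ge1-2^{-n}\ \text{ for }x\in A_n,\qquad\sum_{x\in A_1\cup\dots\cup A_{n-1}}\omega^x(E_n)\le2^{-n}.
$$
If $\xi_n$ is uniformly distributed, a given point lies in $E_n$ with probability at most $C\eps_n^{d-1}$, whatever $t_n$ is. So we first choose $\eps_n$ so that the mean of the finite sum above is at most $2^{-n}$. Then we choose $t_n$ by (\ref{eq:creep}), and finally $\xi_n$.

The sets $E_n'=E_n\setminus\bigcup_{m>n}E_m$ are disjoint, and $\omega^x(E_n')\ge1-2^{1-n}$ for $x\in A_n$. Define
$$
u(x)=\omega^x\Big(\bigcup_{n\text{ even}}E_n'\Big),\qquad v(x)=\omega^x(F),\qquad x\in D,
$$
and $u=v=0$ on $D^c$. By (\ref{eq:IW}), exit laws from sets $V\Subset D$ do not charge $F$. So $u$ and $v$ are singular $L$-harmonic.

By (\ref{eq:creep}), $v>0$ on a set of positive measure, and then $v>0$ on $D$ by (\ref{eq:IW}). For bounded continuous $\psi$, quasi-left continuity gives
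$$
\int\psi v\,d\omega_n=\EE^{x_0}[\psi(X_{\tau_{D_n}});X_{\tau_D}\in F]\to\int_F\psi\,d\omega^{x_0}.
$$
Finally, let $Q\in F$. For large $n$ there is $x_n\in A_n$ with $|x_n-Q|\le\sqrt d\,t_n=\sqrt d\,\delta(x_n)$. We have $v(x_n)\to1$, $u(x_{2n})\to1$ and $u(x_{2n+1})\to0$.
\end{proof}

\end{document}
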